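\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Signed tilings and the WLP from one determinant]{Signed lozenge tilings and the weak Lefschetz property from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Nagel proved that a signed count of the lozenge tilings of a punctured hexagon decides whether the corresponding monomial almost complete intersection has the weak Lefschetz property. The count is, up to sign, the determinant of both a zero-one matrix and a binomial matrix, and it also governs a regularity and a generic splitting type. We give a short proof of this theorem over an arbitrary field. The enumerative part comes from evaluating one determinant in two ways, and the algebraic part from the kernel and cokernel of one square matrix.
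\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sec:intro}

This note concerns the main theorem of Cook and Nagel's paper~\cite{CN}, which ties a question about multiplication in an algebra to a tiling problem. An artinian standard graded algebra over a field $K$ has the \emph{weak Lefschetz property} if multiplication by some linear form, a \emph{Lefschetz element}, is injective or surjective from each degree to the next. Brenner and Kaid~\cite{BK} and Migliore, Mir\'o-Roig, and Nagel~\cite{MMN} found the property to be delicate already for the algebras
\[
    K[x,y,z]/(x^a, y^b, z^c, x^\alpha y^\beta z^\gamma).
\]

Extending work on complete intersections by Li and Zanello~\cite{LZ} and by Chen, Guo, Jin, and Liu~\cite{CGJL}, Cook and Nagel attach to each of the critical cases a punctured hexagon, a zero-one matrix $Z$, and a binomial matrix $N$. They show that $\det Z$ and $\det N$ count the lozenge tilings of the hexagon under two sign conventions, and that the conventions differ by a constant, so that $|\det Z| = |\det N|$ \cite[Theorems~4.5, 4.8, and~5.3, Proposition~5.2]{CN}. They also show that the non-vanishing of this number in $K$ is equivalent to the weak Lefschetz property, to a condition on regularity, and, in characteristic zero, to a condition on the syzygy bundle \cite[Theorem~9.9]{CN}. We prove all of these statements; they are collected in Theorem~\ref{thm:main}. The closed formulae of~\cite{CN} for special hexagons are not our subject.

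The original proof interprets $\det N$ by the Lindstr\"om--Gessel--Viennot theorem. It compares the two signs by connecting tilings through local rotations and then examining a pair of extremal tilings. Its algebraic part uses a minimal free resolution, socle degrees, duality, the Grauert--M\"ulich theorem, and a theorem from~\cite{BK}. Cook and Nagel later compared the signs on more general regions, by resolving punctures and inducting on their number~\cite{CN-signed}, and they removed the restriction on the characteristic~\cite{CN-syz}. The proof below uses none of these tools, and it makes no use of planarity. Beyond linear algebra, we quote only the splitting of vector bundles on $\PP^1$, which is needed to define the splitting type.

Several of the ideas have precedents. The closest is due to Kuperberg (\cite[Section~5]{Ku-98}, \cite[Section~3.3]{Ku-02}), who passes between path matrices and matching matrices by splitting vertices and pivoting, one vertex at a time, while tracking signs. Expanding a single alternating expression, so that intersecting paths never appear, is the mechanism of the Grassmann algebra proof of the Lindstr\"om--Gessel--Viennot theorem by Carrozza, Krajewski, and Tanasa~\cite{CKT}. The reduction to two variables that produces $N$ is from~\cite[Section~7]{MMN} and~\cite{CN}. Detecting the failure of injectivity by syzygies on a line goes back to~\cite{HMNW} and~\cite{BK}, and appears in elementary form in~\cite{BV}. Our simplification is to put the removed triangles back and work with all forms of the critical degree. There the entire sequence of pivots is the substitution $z = x+y$, the two signs are read from one permutation of the monomials, and the resulting matrix is the one that computes the syzygies.

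In Section~\ref{sec:matrices} we introduce the ideals and the matrices. In Section~\ref{sec:tilings} we extend tilings across the removed triangles and recover their paths. In Section~\ref{sec:det} we compare the signs (Proposition~\ref{pro:signs}) and evaluate the determinant (Proposition~\ref{pro:det}). Finally, in Section~\ref{sec:algebra} we treat the three algebraic conditions and assemble the theorem.

\section{Monomials and their matrices} \label{sec:matrices}

\subsection{The ideals}

Let $K$ be a field, $R = K[x,y,z]$, and $S = K[x,y]$. Let $I \subset R$ be generated by
\[
    f_1 = x^a, \qquad f_2 = z^c, \qquad f_3 = x^\alpha y^\beta z^\gamma, \qquad f_4 = y^b,
\]
where $0 \leq \alpha < a$, $0 \leq \beta < b$, $0 \leq \gamma < c$, and at least two of $\alpha, \beta, \gamma$ are positive. Put
\begin{gather*}
    d = s+2 = \tfrac{1}{3}(a+b+c+\alpha+\beta+\gamma), \\
    A = d-a, \qquad B = d-b, \qquad C = d-c, \qquad M = d-(\alpha+\beta+\gamma),
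\end{gather*}
so that $A+B+C+M = d$. We assume throughout that $I$ is \emph{associated to a punctured hexagon} in the sense of~\cite{CN}. This means that $d$ is an integer and
\begin{equation} \label{eqn:hyp}
    0 \leq M, \qquad 0 \leq A \leq \beta+\gamma, \qquad 0 \leq B \leq \alpha+\gamma, \qquad 0 \leq C \leq \alpha+\beta.
\end{equation}

Let $\cM_t$ be the set of monomials of $R$ of degree $t$, and split it into $\cI_t = \cM_t \cap I$ and $\cB_t = \cM_t \setminus I$. Exactly $d - \deg f_k$ elements of $\cM_{s+1}$ are products of $f_k$ with a monomial in $x$ and $y$. List all these products as $P_1, \ldots, P_d$, ordered first by $k$ and then by increasing exponent of $y$. Also put $Q_j = x^{d-j}y^{j-1}$ for $1 \leq j \leq d$.

\begin{lemma} \label{lem:split}
The monomials $P_1, \ldots, P_d$ are distinct, and
\[
    \cM_{s+1} = \{Q_1, \ldots, Q_d\} \sqcup z\cM_s, \qquad
    \cI_{s+1} = \{P_1, \ldots, P_d\} \sqcup z\cI_s.
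\]
In particular, $|\cB_s| = |\cB_{s+1}|$.
\end{lemma}
\begin{proof}
The first decomposition is clear. By~\eqref{eqn:hyp}, the least common multiple of any two generators has degree at least $d$: indeed $a+\beta+\gamma \geq a + A = d$ and $a+b = d+C+M \geq d$, and the other pairs are symmetric. Hence each element of $\cI_{s+1}$ is $f_k w$ for a unique $k$ and a unique monomial $w$. It lies in $z\cI_s$ exactly when $z$ divides $w$, and otherwise it occurs once among the $P_i$. Subtracting cardinalities gives the last claim.
\end{proof}

\subsection{Three matrices}

The first two matrices are those of~\cite{CN}. The matrix $Z$ has rows indexed by $\cB_s$ and columns by $\cB_{s+1}$, both in lexicographic order. Its $(m,n)$ entry is $1$ if $m$ divides $n$, and $0$ otherwise. The matrix $N$ is square of size $C+M$, with
\[
    N_{i,j} =
    \begin{cases}
        \dbinom{c}{A+j-i} & \text{if } 1 \leq i \leq C, \\[1em]
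        \dbinom{\gamma}{A+C-\beta+j-i} & \text{if } C < i \leq C+M.
    \end{cases}
\]
An empty matrix has determinant $1$.

For the third, set $\ell = z-x-y$ and write $\overline{g} = g(x,y,x+y)$ for the reduction of a polynomial $g$ modulo $\ell$. Define the $d \times d$ integer matrix $\Phi$ by
\[
    \overline{P_i} = \sum_{j=1}^d \Phi_{i,j}\, Q_j \quad \text{in } \ZZ[x,y].
\]

\begin{lemma} \label{lem:Phi-N}
We have $\det \Phi = \det N$.
\end{lemma}
\begin{proof}
For the first $A$ and the last $B$ indices $i$ we have $P_i = Q_i$, so these rows of $\Phi$ agree with those of the identity matrix. Thus $\det \Phi$ is the determinant of the central block $(\Phi_{A+i,A+j})_{1 \leq i,j \leq C+M}$. At $x = 1$, the polynomial $\overline{P_{A+i}}$ is $y^{i-1}(1+y)^c$ if $i \leq C$, and $y^{\beta+i-C-1}(1+y)^\gamma$ if $i > C$. In both cases the coefficient of $y^{A+j-1}$ is $N_{i,j}$.
\end{proof}

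\section{Filling in the punctured hexagon} \label{sec:tilings}

\subsection{Tilings as matchings}

Cut an equilateral triangle of side $d$ into unit triangles. Label those oriented like the large triangle by $\cM_{s+1}$, and the others by $\cM_s$, so that the neighbours of $m \in \cM_s$ are $xm$, $ym$, and $zm$. The labels in $I$ fill three corner triangles, of sides $A$, $B$, and $C$, and one further triangle, of side $M$. What remains is the \emph{punctured hexagon} $H$.

A lozenge is a union of two neighbouring unit triangles. So a \emph{lozenge tiling} of $H$, or a perfect matching of its dual graph, is a bijection $\pi \colon \cB_s \to \cB_{s+1}$ such that $m$ divides $\pi(m)$ for every $m$. The lexicographic orders turn $\pi$ into a permutation, whose sign $\sgn \pi$ is the \emph{perfect matching sign}. By the definition of the determinant,
\begin{equation} \label{eqn:Z}
    \det Z = \sum_{\pi} \sgn \pi,
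\end{equation}
where the sum is over all tilings. From now on we extend each tiling to $\cM_s$ by setting $\pi(m) = zm$ for $m \in \cI_s$.

\begin{lemma} \label{lem:extend}
The extended tilings are exactly the bijections
\[
    \pi \colon \cM_s \longrightarrow \cM_{s+1} \setminus \{P_1, \ldots, P_d\}
\]
with $\pi(m) \in \{xm, ym, zm\}$ for all $m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split} the target is $\cB_{s+1} \sqcup z\cI_s$, so an extended tiling is such a bijection. Conversely, such a bijection sends $\cI_s$ into $I$, hence into $z\cI_s$. Thus $m \mapsto \pi(m)/z$ permutes the finite set $\cI_s$. This permutation never raises the exponent of $z$, so it never lowers it either. Therefore $\pi(m) = zm$ on $\cI_s$, and $\pi$ maps $\cB_s$ onto $\cB_{s+1}$.
\end{proof}

\subsection{Tilings as paths}

Given a tiling $\pi$, form the directed graph on $\cM_{s+1}$ with an arrow $zm \to \pi(m)$ for each $m \in \cM_s$. Let $e = cC + \gamma M$ be the exponent of $z$ in $P_1 \cdots P_d$.

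\begin{lemma} \label{lem:paths}
This graph is a disjoint union of loops and of $d$ paths, possibly of length zero, which lead from $P_i$ to $Q_{\lambda(i)}$ for some permutation $\lambda = \lambda_\pi$ of $\{1, \ldots, d\}$. The paths contain $e$ arrows in total; that is, $\pi(m) \neq zm$ for exactly $e$ monomials $m$.
\end{lemma}
\begin{proof}
No arrow leaves a $Q_j$, and exactly one leaves every other vertex. No arrow enters a $P_i$, and exactly one enters every other vertex. So the graph is a disjoint union of cycles and of paths from the $P_i$ to the $Q_j$. An arrow that is not a loop lowers the exponent of $z$ by one. Hence every cycle is a loop, and the length of the path from $P_i$ is the exponent of $z$ in $P_i$.
\end{proof}

We call $\sgn \lambda_\pi$ the \emph{lattice path sign} of $\pi$.

\begin{remark} \label{rem:same-paths}
This is the sign of~\cite[Definition~4.3]{CN}. To see this, consider the unit edges parallel to the side of the large triangle opposite the corner $z^{s+1}$, and name each after the triangle in $\cM_{s+1}$ that contains it. The lozenge $\{m, \pi(m)\}$ has no side in this direction if $\pi(m) = zm$, and otherwise it has the two sides $zm$ and $\pi(m)$. So our paths cross the lozenges just as those of~\cite{CN} do. In the coordinates used there, $x^i y^j z^k$ is the point $(j, a-1-i)$, and $P_{A+i}$ and $Q_{A+i}$ are the $i$th starting and ending points, for $1 \leq i \leq C+M$. Our other $A+B$ paths are single vertices $P_i = Q_i$, which only add fixed points to $\lambda_\pi$.
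\end{remark}

\section{One determinant, read twice} \label{sec:det}

Let $F$ be the group of forms of degree $s+1$ in $\ZZ[x,y,z]$. Given elements $g_1, \ldots, g_d$ and $(h_m)_{m \in \cM_s}$ of $F$, write $[\,g_i \mid h_m\,]$ for the determinant of the endomorphism of $F$ defined on monomials by
\[
    Q_i \mapsto g_i, \qquad zm \mapsto h_m.
\]
This bracket is multilinear and alternating in all its arguments together. We first evaluate it on a tiling.

\begin{proposition} \label{pro:signs}
Every tiling $\pi$ satisfies
\begin{equation} \label{eqn:sign}
    [\,P_i \mid \pi(m)\,] = (-1)^e \sgn \lambda_\pi.
\end{equation}
Consequently, there is an $\varepsilon = \pm 1$, independent of $\pi$, such that $\sgn \pi = \varepsilon \sgn \lambda_\pi$.
\end{proposition}
\begin{proof}
The bracket is the sign of the permutation $Q_i \mapsto P_i$, $zm \mapsto \pi(m)$ of $\cM_{s+1}$. Sending $Q_{\lambda_\pi(i)}$ to $P_i$ instead multiplies this sign by $\sgn \lambda_\pi$. The new permutation closes each path of Lemma~\ref{lem:paths} into a cycle and fixes all other monomials. A path with $k$ arrows becomes a cycle of sign $(-1)^k$, so the new permutation has sign $(-1)^e$. This proves~\eqref{eqn:sign}.

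Now sort the arguments $\pi(m)$ with $m \in \cB_s$ into lexicographic order. This multiplies the bracket by $\sgn \pi$, and the sorted bracket does not depend on $\pi$.
\end{proof}

Replacing $\pi(m)$ by $\ell m$ accounts for all tilings at once.

\begin{proposition} \label{pro:det}
We have
\[
    \det \Phi = [\,P_i \mid \ell m\,] = \sum_{\pi} \sgn \lambda_\pi.
\]
\end{proposition}
\begin{proof}
The difference $P_i - \overline{P_i}$ is divisible by $\ell$ in $\ZZ[x,y,z]$, so it is an integer combination of the forms $\ell m$. Hence $[\,P_i \mid \ell m\,] = [\,\overline{P_i} \mid \ell m\,]$. When the monomials are grouped by their exponent of $z$, the map $Q_i \mapsto \overline{P_i}$, $zm \mapsto zm - xm - ym$ is block triangular. Its diagonal blocks are $\Phi$ and identity matrices, which gives the first equality.

For the second, expand each argument $\ell m = zm - xm - ym$. There is one term for each choice of monomials $\pi(m) \in \{xm, ym, zm\}$, and the term vanishes unless these monomials are distinct from each other and from the $P_i$. By Lemma~\ref{lem:extend}, the surviving choices are the tilings. Each has coefficient $(-1)^e$ by Lemma~\ref{lem:paths}, and so contributes $\sgn \lambda_\pi$ by~\eqref{eqn:sign}.
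\end{proof}

\begin{example}
For $I = (x^3, y^3, z^3, xyz)$ we have $d = 4$ and $(P_1, \ldots, P_4) = (x^3, z^3, xyz, y^3)$. There are two tilings. The paths of positive length of the first are
\[
    z^3 \to xz^2 \to x^2z \to x^2y \qquad \text{and} \qquad xyz \to xy^2,
\]
so $\lambda$ is the identity. The second arises by exchanging $x$ and $y$, and has $\lambda = (2\;3)$. The signed count is $0$, in agreement with $N = \left(\begin{smallmatrix} 3 & 3 \\ 1 & 1 \end{smallmatrix}\right)$.
\end{example}

\begin{remark}
The proofs in Sections~\ref{sec:tilings} and~\ref{sec:det} use only Lemma~\ref{lem:split}. For any monomial ideal with $|\cB_s| = |\cB_{s+1}|$, that lemma holds if we take the $P_i$ to be the elements of $\cI_{s+1} \setminus z\cI_s$. Thus Propositions~\ref{pro:signs} and~\ref{pro:det} hold for any number of punctures, overlapping or not, with $e$ still the exponent of $z$ in $P_1 \cdots P_d$. In particular, they give the equivalence of the two signs proved for these regions in~\cite{CN-signed}.
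\end{remark}

\section{Lefschetz elements, regularity, and splitting} \label{sec:algebra}

Reduction modulo $\ell$ identifies $R/(I, \ell)$ with $S/J$, where
\[
    J = \bigl(x^a,\, y^b,\, (x+y)^c,\, x^\alpha y^\beta (x+y)^\gamma\bigr).
\]
For each $t$, the space $[S/J]_t$ is the cokernel of
\[
    \varphi_t \colon \bigoplus_{k=1}^4 [S]_{t - \deg f_k} \longrightarrow [S]_t, \qquad (g_k) \longmapsto \sum_k g_k \overline{f_k}.
\]
In the monomial bases, the matrix of $\varphi_{s+1}$ is the square matrix $\Phi$. Therefore
\begin{equation} \label{eqn:square}
    \det \Phi \neq 0 \text{ in } K \iff [S/J]_{s+1} = 0 \iff \ker \varphi_{s+1} = 0.
\end{equation}

\subsection{Lefschetz elements}

The cokernel in~\eqref{eqn:square} controls the high degrees, and the kernel controls the low degrees.

\begin{proposition} \label{pro:wlp}
If $\det \Phi \neq 0$ in $K$, then $\ell$ is a Lefschetz element of $R/I$. If $R/I$ has any Lefschetz element, then $\det Z \neq 0$ in $K$.
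\end{proposition}
\begin{proof}
Suppose $\det \Phi \neq 0$ in $K$, and consider $\times \ell \colon [R/I]_{t-1} \to [R/I]_t$. If $t \geq s+1$, then its cokernel $[S/J]_t$ vanishes, because $[S/J]_{s+1}$ does. If $t \leq s$, then $\varphi_t$ is injective, because multiplication by $x^{s+1-t}$ embeds its kernel in $\ker \varphi_{s+1} = 0$. In this case let $\ell g = \sum g_k f_k$ be a homogeneous relation of degree $t$ in $R$. Then $(\overline{g_k}) \in \ker \varphi_t$, so $\ell$ divides every $g_k$. Cancelling $\ell$ gives $g \in I$. Hence $\times \ell$ is injective.

Now let $ux+vy+wz$ be a Lefschetz element. It induces a map $[R/I]_s \to [R/I]_{s+1}$ between spaces of equal dimension, so this map has non-zero determinant in the monomial bases. The determinant is the value at $(u,v,w)$ of
\[
    \sum_\pi \sgn \pi \prod_{m \in \cB_s} \frac{\pi(m)}{m}.
\]
The product does not depend on the tiling $\pi$, since its numerators run through $\cB_{s+1}$. By~\eqref{eqn:Z}, the determinant is therefore a multiple of $\det Z$ in $K$.
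\end{proof}

\subsection{Regularity}

As $S/J$ is artinian, its Castelnuovo--Mumford regularity $\reg S/J$ is the largest $t$ with $[S/J]_t \neq 0$.

\begin{proposition} \label{pro:reg}
We have $\reg S/J = s$ if and only if $\det \Phi \neq 0$ in $K$.
\end{proposition}
\begin{proof}
By~\eqref{eqn:square}, it is enough to show that $[S/J]_s$ is never zero. The non-negative integers $A, B, C, M$ are less than $d$ and sum to $d$, so at least two are positive. Hence the source of $\varphi_s$ has dimension $\sum_k \max\{d - \deg f_k - 1, 0\} \leq d-2$, whereas its target has dimension $d-1$.
\end{proof}

\subsection{The syzygy bundle}

The \emph{syzygy bundle} of $I$ is the rank three bundle $\cE$ on $\PP^2$ defined by the exact sequence
\begin{equation} \label{eqn:bundle}
    0 \longrightarrow \cE \longrightarrow \bigoplus_{k=1}^4 \cO(-\deg f_k) \xrightarrow{\;(f_1, \ldots, f_4)\;} \cO \longrightarrow 0.
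\end{equation}
Over any field, a vector bundle on $\PP^1$ is a direct sum of line bundles whose degrees are unique up to order (see~\cite{HM}). So on the line $L$ given by $\ell = 0$ we have
\[
    \cE|_L \cong \cO_L(-p) \oplus \cO_L(-q) \oplus \cO_L(-r).
\]
Rescaling the variables preserves $\cE$ and carries $L$ to any line whose equation has three non-zero coefficients (compare~\cite[Proposition~2.2]{MMN}). Thus $(p,q,r)$ is the \emph{generic splitting type} of $\cE$.

\begin{proposition} \label{pro:split}
We have $(p,q,r) = (d,d,d)$ if and only if $\det \Phi \neq 0$ in $K$.
\end{proposition}
\begin{proof}
The sequence~\eqref{eqn:bundle} is locally split, so it remains exact on $L$. Comparing degrees gives $p+q+r = 3d$. Twisting by $s+1 = d-1$ and taking global sections gives $\ker \varphi_{s+1} \cong H^0(L, \cE|_L(d-1))$. This space vanishes exactly when $p, q, r \geq d$, that is, when $p = q = r = d$. Now apply~\eqref{eqn:square}.
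\end{proof}

\subsection{The equivalences}

We can now assemble the theorem of Cook and Nagel.

\begin{theorem} \label{thm:main}
Let $K$ be any field, and let $I = (x^a, y^b, z^c, x^\alpha y^\beta z^\gamma)$ be associated to the punctured hexagon $H$. Then, summing over the lozenge tilings of $H$,
\[
    \det Z = \sum_\pi \sgn \pi \qquad \text{and} \qquad \det N = \sum_\pi \sgn \lambda_\pi.
\]
The ratio of the two signs is the same for all tilings, and so $|\det Z| = |\det N|$. Furthermore, the following are equivalent:
\begin{enumerate}
    \item[(i)] $R/I$ has the weak Lefschetz property;
    \item[(ii)] $\reg S/J = s$;
    \item[(iii)] $\det N \neq 0$ in $K$;
    \item[(iv)] $\det Z \neq 0$ in $K$;
    \item[(v)] the syzygy bundle of $I$ has generic splitting type $(s+2, s+2, s+2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Recall from Lemma~\ref{lem:Phi-N} that $\det N = \det \Phi$. The two sums are then~\eqref{eqn:Z} and Proposition~\ref{pro:det}, and the ratio of the signs is constant by Proposition~\ref{pro:signs}. In particular, (iii) and (iv) are equivalent. Proposition~\ref{pro:wlp} shows that (iii) implies (i) and that (i) implies (iv). Propositions~\ref{pro:reg} and~\ref{pro:split} show that (ii) and (v) are each equivalent to (iii).
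\end{proof}

\begin{remark}
In~\cite{CN} the hypothesis is also phrased by saying that $d$ is an integer and $\cE$ is semistable. Theorem~\ref{thm:main} covers this phrasing in every characteristic. Indeed, $\cE$ has slope $-d$, it maps non-trivially to each $\cO(-\deg f_k)$, and the relation between $f_j$ and $f_k$ gives it a subsheaf $\cO(-\deg \operatorname{lcm}(f_j, f_k))$. So semistability forces $\deg f_k \leq d \leq \deg \operatorname{lcm}(f_j, f_k)$ for all $j \neq k$, and these inequalities include~\eqref{eqn:hyp}.
\end{remark}

\end{document}
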